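\documentclass[11pt,reqno]{amsproc}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\e{{\rm e}}
\newcommand\dd{{\rm d}}
\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\Sone{{\mathbb S}^1}
\newcommand\haus{\mathscr{H}}

\begin{document}

\title[The $\nu^{1/3}$ bound for Hamiltonian flows]{A short proof of the
$\nu^{1/3}$ bound on enhanced dissipation for two-dimensional Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $b=\nabla^\perp H$ be a steady velocity field on a compact surface, with
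$H\in C^1\cap W^{2,p}$ non-constant. Bru\`e, Coti Zelati and Marconi proved that,
if $p\geq2$, its enhanced dissipation rate is $O(\nu^{1/3})$ in the diffusivity
$\nu$. We give a short, elementary proof, which works for every $p\geq1$. It
consists in testing the advection-diffusion equation against one explicit
function, supported in a thin layer of closed streamlines. Regular Lagrangian
flows, gradient bounds for the inviscid problem and Morse--Sard theorems are not used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Passive scalars in steady flows}

Let $M$ be a smooth, compact, connected and oriented Riemannian surface, whose
boundary may be empty. Fix a non-constant $H\in C^1(M)$ such that
$b:=\nabla^\perp H$ is tangent to $\partial M$. A passive scalar with diffusivity
$\nu>0$, stirred by $b$, evolves from a mean-free datum $\rho_0$ according to
\begin{equation}\label{eq:AD}
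\begin{cases}
\partial_t\rho^\nu+b\cdot\nabla\rho^\nu=\nu\Delta\rho^\nu & \text{in } M,\\
\partial_n\rho^\nu=0 & \text{on }\partial M,\\
\rho^\nu(0,\cdot)=\rho_0.
\end{cases}\tag{A-D}
\end{equation}
As usual, $\rho^\nu$ is the unique function in
$C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$ with this datum such that
\begin{equation}\label{eq:weak}
\frac{\dd}{\dd t}\int_M\rho^\nu u\,\dd x
=\int_M\rho^\nu\, b\cdot\nabla u\,\dd x-\nu\int_M\nabla\rho^\nu\cdot\nabla u\,\dd x,
\qquad\forall u\in H^1(M).
\end{equation}
All we shall use about it, besides \eqref{eq:weak}, are the energy inequality and
the maximum principle,
\begin{equation}\label{eq:basic}
2\nu\int_0^\infty\|\nabla\rho^\nu(s)\|_{L^2}^2\,\dd s\leq\|\rho_0\|_{L^2}^2,
\qquad
\|\rho^\nu(t)\|_{L^\infty}\leq\|\rho_0\|_{L^\infty}.
\end{equation}
They hold for any bounded divergence-free field tangent to the boundary, as one
sees by testing with $\rho^\nu$ and with $(\pm\rho^\nu-\|\rho_0\|_{L^\infty})_+$.
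Throughout, the constants implicit in $\lesssim$, $\gtrsim$ and $\sim$ depend only
on $M$ and $H$.

\subsection{Enhanced dissipation}
Stirring can make $\rho^\nu$ decay long before the diffusive time $\nu^{-1}$, if
the datum averages to zero along streamlines. The average over a closed streamline
is taken with respect to the travel time $\dd\haus^1/|b|$. We follow the
terminology of \cite{BCZM}.

\begin{definition}\label{def:ED}
Let $\nu_0\in(0,1)$, and let $\lambda:(0,\nu_0)\to(0,1)$ be continuous and
increasing, with $\nu/\lambda(\nu)\to0$ as $\nu\to0$. We call $b$
\emph{dissipation enhancing} with rate $\lambda(\nu)$ if, for a constant
$A=A(b)\geq1$,
\begin{equation}\label{eq:decay}
\|\rho^\nu(t)\|_{L^2}\leq A\e^{-\lambda(\nu)t}\|\rho_0\|_{L^2}
\end{equation}
whenever $\nu\in(0,\nu_0)$, $t\geq0$ and $\rho_0\in L^2$ has zero streamline averages.
\end{definition}

Rhines and Young \cite{RY83} predicted that averaging along closed streamlines takes
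a time of order $\nu^{-1/3}$. The main theorem of Bru\`e, Coti Zelati and Marconi
\cite[Theorem 1]{BCZM} says that it cannot be faster. Their result is the case
$p\geq2$ of the following statement.

\begin{theorem}\label{thm:main}
Assume that $H\in C^1\cap W^{2,p}(M)$ for some $p\geq1$. If $b$ is dissipation
enhancing with rate $\lambda(\nu)$, then there is $C_0=C_0(H)>0$ such that
\begin{equation}\label{eq:main}
\lambda(\nu)\leq C_0\,\nu^{1/3},\qquad\forall\nu\in(0,\nu_0).
\end{equation}
\end{theorem}

The exponent is attained by the Couette flow, and the bound may fail for shear
flows that are only H\"older continuous \cite{Wei21,CCZW21}. Since $M$ is compact,
it suffices to treat $p=1$.

\subsection{Flow maps and approximate eigenfunctions}
The only earlier proof we know is the one in \cite{BCZM}. It finds an invariant
region without stagnation points by the Morse--Sard theorem of Bourgain, Korobkov
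and Kristensen \cite{BKK13}. It then represents the inviscid solution through the
regular Lagrangian flow \cite{DL89,Amb04}, and deduces from the trajectory estimates
of \cite{Mar21} that its gradient grows at most linearly in $L^p$. A comparison of
the viscous and inviscid solutions in $L^2$, which requires $p\geq2$, ends the argument.

We do not solve the inviscid problem at all. Our observation is that a layer of
streamlines of width $\eps$, selected by the pigeonhole principle, carries an
explicit function $u$ such that $b\cdot\nabla u=i\omega u$ up to a relative error
$O(\eps)$ in $L^1$, for some $\omega\in\RR$. Transport then needs a time
$\eps^{-1}$ to reduce $|\int\rho^\nu u\,\dd x|$, and diffusion needs a time
$\eps^2/\nu$. For $\eps=\nu^{1/3}$, both equal $\nu^{-1/3}$. The construction of $u$
uses only the coarea formula, the inverse function theorem and basic properties of
Sobolev functions.

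Several ideas come from earlier work, although no result of the papers below is
invoked.
\begin{itemize}
\item Testing against an exact $H^1$ eigenfunction of $b\cdot\nabla$ is how
Constantin, Kiselev, Ryzhik and Zlato\v{s} \cite{CKRZ08} prove the easy half of their
characterization of relaxation enhancing flows; see also \cite[Section 3]{Zla10}.
Lemma \ref{lem:test} is their computation with an error term.

\item Layers of width $\nu^{1/3}$ are familiar from the resolvent analysis of shear
flows \cite{Wei21,CZG23}. For a class of Hamiltonian flows, pseudospectral estimates
are used in \cite{DJS24} in the opposite direction, to prove decay.

\item Comparing the motion on two streamlines through the integral of $|Db|$
between them is the idea behind the flow estimates of Bonicatto and Marconi
\cite{BM21} and Marconi \cite{Mar21}. Here it reduces to the one line
\eqref{eq:ftc}.

\item Lemma \ref{lem:closed} is a weak form of results in \cite{BKK13}, which we
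prove directly. For the study of level sets through the coarea formula, see also
\cite{ABC13}.
\end{itemize}

\section{Approximate eigenfunctions for the transport operator}

The proof of Theorem \ref{thm:main} rests on the following construction of a test
function and an initial datum.

\begin{proposition}\label{prop:key}
Let $H\in C^1\cap W^{2,1}(M)$. For every $\eps\in(0,1)$ there are $\omega\in\RR$ and a
Lipschitz function $u:M\to\CC$ such that
\begin{equation}\label{eq:u}
\|u\|_{L^2}\lesssim\eps^{1/2},\qquad
\|\nabla u\|_{L^2}\lesssim\eps^{-1/2},\qquad
\|b\cdot\nabla u-i\omega u\|_{L^1}\lesssim\eps^2.
\end{equation}
Moreover, $\rho_0:=b\cdot\nabla\operatorname{Im}u$ is mean-free, has zero streamline
averages, and satisfies
\begin{equation}\label{eq:rho0}
\|\rho_0\|_{L^\infty}\lesssim1,\qquad
\|\rho_0\|_{L^2}\lesssim\eps^{1/2},\qquad
\left|\int_M\rho_0u\,\dd x\right|\gtrsim\eps.
\end{equation}
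\end{proposition}

We assume $H\in C^1\cap W^{2,1}(M)$ for the rest of the section.

\subsection{Construction of a closed streamline}
One closed streamline will be enough. It exists because $\ln|b|$ has finite
oscillation along a typical level curve, which therefore stays away from
stagnation points.

\begin{lemma}\label{lem:closed}
There is a $C^1$ embedded circle $\Gamma\subset M\setminus\partial M$ on which $H$ is
equal to a constant $h_0$ and $b\neq0$.
\end{lemma}

\begin{proof}
Let $U:=\{b\neq0\}$ and $\Sigma_h:=U\cap\{H=h\}$. Since $|b|\in C^0\cap W^{1,1}(M)$,
mollification in charts gives smooth functions $f_n>0$, bounded in $W^{1,1}(M)$,
that converge uniformly to $|b|$. Set
\[
K(h):=\liminf_{n\to\infty}\int_{\Sigma_h}\frac{|\nabla f_n|}{|b|}\,\dd\haus^1 .
\]
As $|b|=|\nabla H|$, Fatou's lemma and the coarea formula give
\[
\int_\RR K(h)\,\dd h\leq\liminf_{n\to\infty}\int_U|\nabla f_n|\,\dd x<\infty .
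\]
The set $H(U)$ contains an interval because $H$ is non-constant, while
$H(\partial M)$ is finite because $b$ is tangent to $\partial M$. We can thus fix
$h_0\in H(U)\setminus H(\partial M)$ with $K(h_0)<\infty$. By the implicit function
theorem, $\Sigma_{h_0}$ is a nonempty one-dimensional $C^1$ submanifold without
boundary. Let $\Gamma$ be one of its connected components.

Any two points $x,y\in\Gamma$ are joined by a compact arc $\sigma\subset\Gamma$, and
\[
|\ln f_n(x)-\ln f_n(y)|
\leq\int_\sigma\frac{|\nabla f_n|}{f_n}\,\dd\haus^1
\leq\left(\max_\sigma\frac{|b|}{f_n}\right)
\int_{\Sigma_{h_0}}\frac{|\nabla f_n|}{|b|}\,\dd\haus^1 .
\]
The maximum tends to $1$, so $\big|\ln|b(x)|-\ln|b(y)|\big|\leq K(h_0)$. Hence
$\inf_\Gamma|b|>0$. The closure of $\Gamma$ is then a connected subset of
$\Sigma_{h_0}$, and so it equals $\Gamma$. Being a compact, connected
one-dimensional manifold without boundary, $\Gamma$ is a circle.
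\end{proof}

\subsection{Coordinates near a closed streamline}
Near $\Gamma$ we use as coordinates $H$ and any smooth angle that increases along
$b$. We write $\Sone=\RR/2\pi\mathbb Z$.

\begin{lemma}\label{lem:coord}
There are $h_1>h_0$ and a compact annulus $\Omega\subset M\setminus\partial M$ with
$C^1$ coordinates $(\theta,h)\in\Sone\times[h_0,h_1]$, in which
\begin{equation}\label{eq:coord}
H=h,\qquad b\cdot\nabla=v(\theta,h)\,\partial_\theta,\qquad
\dd x=\frac{\dd\theta\,\dd h}{v(\theta,h)}
\end{equation}
for a positive function $v\in C^0\cap W^{1,1}(\Sone\times[h_0,h_1])$.
\end{lemma}

\begin{proof}
Orient $\Gamma$ by $b$, and take an orientation preserving $C^1$ diffeomorphism from
$\Gamma$ to the unit circle of $\CC$. Extend it to a function in $C^1(M;\CC)$ by a
partition of unity, and approximate the extension in $C^1$ by a smooth function $F$.
If the approximation is close enough, then $\theta:=\arg F\in\Sone$ is smooth near
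$\Gamma$, the function $v:=b\cdot\nabla\theta$ is positive there, and
$\theta|_\Gamma$ has degree one. In particular, $\theta|_\Gamma$ is a bijection
onto $\Sone$.

The Jacobian of $\Psi:=(\theta,H)$ has absolute value
$|\nabla^\perp H\cdot\nabla\theta|=v>0$, so $\Psi$ is a local $C^1$ diffeomorphism
near $\Gamma$. It is also injective on a small open neighborhood
$W\subset M\setminus\partial M$ of $\Gamma$. Otherwise there would be points
$x_n\neq y_n$, converging to points of $\Gamma$, with $\Psi(x_n)=\Psi(y_n)$. The two
limits would agree because $\theta|_\Gamma$ is injective, contradicting local
injectivity.

The open set $\Psi(W)$ contains $\Sone\times\{h_0\}$, hence $\Sone\times[h_0,h_1]$
for some $h_1>h_0$. Let $\Omega\subset W$ be the preimage of the latter set. Then
\eqref{eq:coord} follows from $b\cdot\nabla H=0$ and the value of the Jacobian.
Finally, $v\in C^0\cap W^{1,1}_{\rm loc}(W)$ because $\theta$ is smooth, and this
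class is preserved by $C^1$ changes of variables.
\end{proof}

\subsection{Selection of a thin layer}
If $v$ did not depend on $h$, the eigenfunctions of $v\,\partial_\theta$ would be
found by separation of variables. We freeze $h$ in a layer where $v$ varies little.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix the coordinates of Lemma \ref{lem:coord}, which do not depend on $\eps$, and note
that $v\sim1$. Divide $[h_0,h_1]$ into $\lceil1/\eps\rceil$ intervals of equal length
$\delta\sim\eps$. Since $\partial_hv\in L^1$, one of them, say $J=[a,a+\delta]$,
satisfies
\[
\int_{\Sone\times J}|\partial_hv|\lesssim\eps .
\]
The function $v$ is continuous and in $W^{1,1}$, so $v(\theta,\cdot)$ is absolutely
continuous for almost every $\theta$. Therefore
\begin{equation}\label{eq:ftc}
\int_{\Sone}|v(\theta,h)-v(\theta,a)|\,\dd\theta
\leq\int_{\Sone\times J}|\partial_hv|\lesssim\eps,\qquad\forall h\in J.
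\end{equation}
Define
\[
\phi(\theta):=\omega\int_0^\theta\frac{\dd\theta'}{v(\theta',a)},\qquad
\chi(h):=\sin\frac{\pi(h-a)}{\delta},
\]
where $\omega>0$ is chosen so that $\phi(2\pi)=2\pi$. Then $\omega\sim1$,
$\phi'\sim1$ and $\e^{i\phi}\in C^1(\Sone)$. We set
\[
u:=\chi(h)\,\e^{i\phi(\theta)}\quad\text{in the layer }\Omega\cap\{H\in J\},
\qquad u:=0\quad\text{elsewhere}.
\]
As $\chi$ vanishes at both ends of $J$, the function $u$ is Lipschitz on $M$. By
\eqref{eq:coord} and the identity $\omega=\phi'(\theta)v(\theta,a)$, in the layer
we have
\begin{equation}\label{eq:explicit}
\rho_0=v\,\chi\,\phi'\cos\phi,\qquad
b\cdot\nabla u-i\omega u=i\phi'(\theta)\big[v(\theta,h)-v(\theta,a)\big]u,
\end{equation}
and both functions vanish elsewhere.

The layer has area $O(\eps)$, and $|u|+|\rho_0|+\eps|\nabla u|\lesssim1$. This gives
the first two bounds in each of \eqref{eq:u} and \eqref{eq:rho0}. The third bound in
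\eqref{eq:u} follows from \eqref{eq:explicit} upon integrating \eqref{eq:ftc} over
$h\in J$. The third bound in \eqref{eq:rho0} follows from
\[
\int_M\rho_0u\,\dd x
=\int_J\chi^2\,\dd h\int_0^{2\pi}\e^{i\phi}\cos\phi\;\phi'\,\dd\theta
=\frac{\pi\delta}{2}.
\]
Finally, the layer is the union of the closed streamlines $\Sone\times\{h\}$,
$h\in J$. On each of them the travel time is $\dd\theta/v$, and
\[
\int_{\Sone}\rho_0\,\frac{\dd\theta}{v}=\chi(h)\int_0^{2\pi}(\sin\phi)'\,\dd\theta=0 .
\]
Thus $\rho_0$ has zero streamline averages, and an integration in $h$ shows that it
is mean-free.
\end{proof}

\section{The upper bound on the dissipation rate}

It remains to see that the correlation between $\rho^\nu$ and an approximate
eigenfunction decays slowly.

\begin{lemma}\label{lem:test}
Let $\rho^\nu$ solve \eqref{eq:AD} with $\rho_0\in L^\infty(M)$. For all
$u\in H^1(M;\CC)$, $\omega\in\RR$ and $t\geq0$,
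\[
\left|\int_M\rho_0u\,\dd x\right|
\leq\|\rho^\nu(t)\|_{L^2}\|u\|_{L^2}
+t\,\|\rho_0\|_{L^\infty}\|b\cdot\nabla u-i\omega u\|_{L^1}
+\sqrt{\nu t}\,\|\rho_0\|_{L^2}\|\nabla u\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $m(t):=\e^{-i\omega t}\int_M\rho^\nu(t)u\,\dd x$. By \eqref{eq:weak}, $m$ is
locally absolutely continuous and
\[
\e^{i\omega t}m'(t)=\int_M\rho^\nu\,(b\cdot\nabla u-i\omega u)\,\dd x
-\nu\int_M\nabla\rho^\nu\cdot\nabla u\,\dd x .
\]
By \eqref{eq:basic} and the Cauchy--Schwarz inequality,
$\|\rho^\nu(s)\|_{L^\infty}\leq\|\rho_0\|_{L^\infty}$ and
$\nu\int_0^t\|\nabla\rho^\nu(s)\|_{L^2}\,\dd s\leq\sqrt{\nu t}\,\|\rho_0\|_{L^2}$.
The claim now follows from $|m(0)|\leq|m(t)|+\int_0^t|m'(s)|\,\dd s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $\nu\in(0,\nu_0)$, take $u$, $\omega$ and $\rho_0$ from Proposition
\ref{prop:key} with $\eps=\nu^{1/3}$. The decay estimate \eqref{eq:decay} applies to
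$\rho_0$. Inserting it in Lemma \ref{lem:test}, together with \eqref{eq:u} and
\eqref{eq:rho0}, we find $c=c(H)\in(0,1)$ such that
\[
c\,\eps\leq A\e^{-\lambda(\nu)t}\eps+\eps^2t+\sqrt{\nu t},\qquad\forall t\geq0 .
\]
Write $t=\tau/\eps$ and divide by $\eps$. Since $\nu=\eps^3$, this becomes
\[
c\leq A\e^{-\tau\lambda(\nu)\nu^{-1/3}}+\tau+\sqrt\tau,\qquad\forall\tau\geq0 .
\]
For $\tau=c^2/16$ the last two terms add up to at most $c/2$, and so
\[
\lambda(\nu)\leq\frac{16}{c^2}\ln\left(\frac{2A}{c}\right)\nu^{1/3}.
\]
As $A$ depends only on $b$, this is \eqref{eq:main}.
\end{proof}

\begin{remark}
Our datum depends on $\nu$, as Definition \ref{def:ED} allows. The Lagrangian method
of \cite{BCZM} works with a fixed datum and also yields a gradient bound for the
inviscid problem. We do not reprove that bound, nor the separate results of
\cite{BCZM} on elliptic points and cellular flows.
\end{remark}

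\begin{thebibliography}{99}

\bibitem{ABC13}
G. Alberti, S. Bianchini and G. Crippa,
\emph{Structure of level sets and Sard-type properties of Lipschitz maps},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{12} (2013), 863--902.

\bibitem{Amb04}
L. Ambrosio,
\emph{Transport equation and Cauchy problem for $BV$ vector fields},
Invent. Math. \textbf{158} (2004), 227--260.

\bibitem{BM21}
P. Bonicatto and E. Marconi,
\emph{Regularity estimates for the flow of $BV$ autonomous divergence-free vector
fields in $\RR^2$},
Comm. Partial Differential Equations \textbf{46} (2021); arXiv:1910.03277.

\bibitem{BKK13}
J. Bourgain, M. V. Korobkov and J. Kristensen,
\emph{On the Morse--Sard property and level sets of Sobolev and $BV$ functions},
Rev. Mat. Iberoam. \textbf{29} (2013), 1--23.

\bibitem{BCZM}
E. Bru\`e, M. Coti Zelati and E. Marconi,
\emph{Enhanced dissipation for two-dimensional Hamiltonian flows},
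Arch. Ration. Mech. Anal. \textbf{248} (2024), no. 5; arXiv:2211.14057.

\bibitem{CCZW21}
M. Colombo, M. Coti Zelati and K. Widmayer,
\emph{Mixing and diffusion for rough shear flows},
Ars Inven. Anal. (2021).

\bibitem{CKRZ08}
P. Constantin, A. Kiselev, L. Ryzhik and A. Zlato\v{s},
\emph{Diffusion and mixing in fluid flow},
Ann. of Math. (2) \textbf{168} (2008), 643--674.

\bibitem{CZG23}
M. Coti Zelati and Th. Gallay,
\emph{Enhanced dissipation and Taylor dispersion in higher-dimensional parallel
shear flows},
J. Lond. Math. Soc. (2) \textbf{108} (2023).

\bibitem{DL89}
R. J. DiPerna and P.-L. Lions,
\emph{Ordinary differential equations, transport theory and Sobolev spaces},
Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{DJS24}
M. Dolce, C. J. P. Johansson and M. Sorella,
\emph{Dissipation enhancing properties for a class of Hamiltonian flows with closed
streamlines}, arXiv:2407.06884.

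\bibitem{Mar21}
E. Marconi,
\emph{Differentiability properties of the flow of 2d autonomous vector fields},
J. Differential Equations \textbf{301} (2021); arXiv:2101.07871.

\bibitem{RY83}
P. B. Rhines and W. R. Young,
\emph{How rapidly is a passive scalar mixed within closed streamlines?},
J. Fluid Mech. \textbf{133} (1983), 133--145.

\bibitem{Wei21}
D. Wei,
\emph{Diffusion and mixing in fluid flow via the resolvent estimate},
Sci. China Math. \textbf{64} (2021), 507--518.

\bibitem{Zla10}
A. Zlato\v{s},
\emph{Diffusion in fluid flow: dissipation enhancement by flows in 2D},
Comm. Partial Differential Equations \textbf{35} (2010); arXiv:math/0701123.

\end{thebibliography}

\end{document}
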